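\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem*{thmA}{Norm-63-Theorem}
\newtheorem*{thmB}{Norm-37-Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\co}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ve}{\varepsilon}
\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\qq}[1]{\Q(\sqrt{#1})}
\newcommand{\Ccl}{\mathcal C^{\mathrm{cl}}}
\newcommand{\Cdiag}{\mathcal C^{\mathrm{diag}}}
\DeclareMathOperator{\NN}{N}
\DeclareMathOperator{\ord}{ord}

\title{The 15-Theorem over $\qq2$ and $\qq3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the minimal universality criterion sets for classical quadratic forms over $\qq2$ and $\qq3$, proving two conjectures of Kr\'asensk\'y and Romeo. They checked the criteria for elements of norm below $250\,000$; we treat all the remaining elements, with no further machine computation. We also prove both of their conjectures on quaternary lattices, and obtain the diagonal criterion sets of the two fields unconditionally.
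\end{abstract}

\maketitle

\section{Introduction}

By the 15-Theorem of Conway--Schneeberger \cite{Bh}, a classical positive definite quadratic form over $\Z$ represents all positive integers as soon as it represents $1,2,3,5,6,7,10,14,15$. Bhargava--Hanke \cite{BH} found the corresponding list for all integer-valued forms. Over a totally real field $K$, a form is \emph{universal} if it represents every totally positive integer, and a finite test for universality exists by Chan--Oh \cite{CO}. Kala--Kr\'asensk\'y--Romeo \cite{KKR} showed that, up to squares of units, there is a unique minimal such \emph{criterion set}. It is denoted by $\Ccl_K$ for classical forms and by $\Cdiag_K$ for diagonal ones.

Few of these sets are known. Lee \cite{Le} found $\Ccl_{\qq5}$. Kala--Man--Visser--Yatsyna \cite{KMVY} recently found it for $\qq{n^2-1}$ when $n\geq114$ and $n^2-1$ is squarefree. For $\qq2$ and $\qq3$, Kr\'asensk\'y--Romeo \cite{KR} computed all elements of the criterion set with norm below $250\,000$ and conjectured that there are no others. They reduced this to conjectures on eighteen quaternary lattices and one ternary lattice. The explicit local--global principle of \cite{KMVY} needs rank at least five, so it does not apply to these lattices.

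We prove both criteria.

\begin{thmA}
A classical totally positive definite quadratic form over $\qq2$ is universal if and only if it represents the six elements
\[
1,\quad 2+\sqrt2,\quad 3,\quad 3(2+\sqrt2),\quad 3(3\pm\sqrt2).
\]
None of them can be omitted.
\end{thmA}

\begin{thmB}
Let $\ve=2+\sqrt3$. A classical totally positive definite quadratic form over $\qq3$ is universal if and only if it represents the ten elements
\[
1,\quad \ve,\quad 4\pm\sqrt3,\quad \ve(4\pm\sqrt3),\quad 7\pm2\sqrt3,\quad \ve(7\pm2\sqrt3).
\]
None of them can be omitted.
\end{thmB}

These are the criteria of \cite[Conj.~5.1 and 6.1]{KR}. We also prove the conjectures on the eighteen quaternary lattices \cite[Conj.~5.11 and 6.9]{KR}. We do not prove the ternary conjecture \cite[Conj.~6.5]{KR}; our argument avoids it. For elements of norm below $250\,000$ we rely on the computations of \cite{KR}, which we have not repeated.

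The basic method is classical and is used in \cite{Bh,Le,KR}: to represent $\alpha$, one finds $t$ such that $\alpha-\gamma t^2$ is represented by a ternary sublattice. The obstacle met in \cite{KR} is that the ternary escalators can violate the local--global principle. In Section~\ref{se:ternary} we show that suitable ternary lattices still satisfy it on two of the four residue classes modulo $2$. Section~\ref{se:fourth} explains how to choose $t$. There we work with partial duals of the ternary lattices, which keeps $\gamma$ small enough to reach the bound $250\,000$.

Sections~\ref{se:2} and~\ref{se:3} prove the two theorems. A few residue classes need additional arguments. They use Kneser's neighbours \cite{Kn}, and rotations with a small denominator in the manner of Jones \cite{Jo}, Kaplansky \cite{Kap} and Oh \cite{Oh}. Section~\ref{se:last} gives the consequences for diagonal forms and for the largest element of the criterion set.

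\section{Preliminaries and notation}

\subsection*{Number fields}
Throughout, $K=\qq D$ with $D\in\{2,3\}$ and $\co=\Z[\sqrt D]$. A bar denotes conjugation, $\NN$ is the norm, and $\alpha\succ0$ means that $\alpha$ is totally positive. We fix the following elements:
\[
\begin{array}{lllll}
D=2:&\ve=1+\sqrt2,&\varpi=\sqrt2,&\pi=2+\sqrt2,&\rho=3+\sqrt2;\\
D=3:&\ve=2+\sqrt3,&\varpi=1+\sqrt3,&\eta=3+\sqrt3,&\kappa=4+\sqrt3.
\end{array}
\]
For $D=2$ we have $\pi=\ve^2\bar\pi$. For $D=3$ we have $\varpi^2=2\ve$ and $\eta=\sqrt3\varpi=\ve\bar\eta$.

The dyadic prime is $\p=\varpi\co$, with $\p^2=2\co$ and $\co/\p=\mathbb F_2$. The words \emph{odd}, \emph{even} and \emph{order} refer to $\p$ unless another prime is named. The residues modulo $2$ are $0,1,\varpi,1+\varpi$, and only the first two are squares.

We call $\alpha\in\co$ \emph{large} if $\alpha\succ0$ and $\NN(\alpha)\geq250\,000$. After multiplying a large $\alpha$ by the square of a unit, we may and do assume that both of its conjugates are at least $500/\ve$. This exceeds $207$ if $D=2$ and $133$ if $D=3$. This shows that $\alpha$ stays totally positive when we subtract the small explicit elements that occur below.

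\subsection*{Quadratic lattices}
We follow \cite{OM}. Lattices over $\co$ are totally positive definite, with $Q(v)=B(v,v)$. A lattice is \emph{classical} if $B$ takes values in $\co$; our auxiliary lattices need not be integral. We write $\qf{a_1,\dots,a_n}$ for a diagonal lattice, $[a,b,c]$ for the lattice with Gram matrix $\bigl(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\bigr)$, and $L^{c}$ for $L$ with $Q$ scaled by $c$. The notation $\alpha\to L$ means that $L$ represents $\alpha$.

A locally represented element is represented by some lattice in the genus. An anisotropic ternary space of determinant $\delta$ over $K_\q$ represents a nonzero $\beta$ exactly when $\beta\notin-\delta K_\q^2$. By Hilbert reciprocity, a totally definite ternary space over $K$ is anisotropic at an even number of finite primes.

\subsection*{Known results}

\begin{theorem}[\cite{CKR}]\label{th:CKR}
The lattice $\qf1\perp[\pi,1,\bar\pi]$ is universal over $\qq2$. The lattices $\qf{1,1,\ve}$ and $\qf{1,\ve,\ve}$ are universal over $\qq3$.
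\end{theorem}

For $D=2$, let $M_i$ be the lattice called $E^{(i)}_{4,(5)}$ in \cite{KR}. It has a basis $e_1,\dots,e_4$, where $e_1,e_2,e_3$ is the standard basis of $E=\qf{1,\pi,3}$ and $B(e_1,e_4)=0$. The table lists the triple $\bigl(B(e_2,e_4),B(e_3,e_4),Q(e_4)\bigr)$ and $\gamma_i=\det M_i/\det E$.
\[
\begin{array}{rll@{\qquad}rll}
\toprule
i&\text{triple}&\gamma_i&i&\text{triple}&\gamma_i\\
\midrule
1&(0,0,3\pi)&3\pi&13&(\ve,\sqrt2,3\pi)&(41+28\sqrt2)/(3\pi)\\
2&(0,1,3\pi)&(17+9\sqrt2)/3&19&(0,0,2\pi)&2\pi\\
4&(0,\sqrt2,3\pi)&(16+9\sqrt2)/3&20&(0,1,2\pi)&(11+6\sqrt2)/3\\
7&(0,\ve,\rho)&(6+\sqrt2)/3&22&(0,\sqrt2,2\pi)&(10+6\sqrt2)/3\\
8&(0,\sqrt2,\rho)&(7+3\sqrt2)/3&41&(0,0,\rho)&\rho\\
10&(\ve,0,3\pi)&5\ve^2/\pi&42&(0,1,\rho)&(8+3\sqrt2)/3\\
11&(\ve,1,3\pi)&(43+29\sqrt2)/(3\pi)\\
\bottomrule
\end{array}
\]

\begin{theorem}[{\cite[Thm.~5.2, Prop.~5.6]{KR}}]\label{th:KR2}
Let $D=2$.
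\begin{enumerate}
\item These thirteen lattices represent all totally positive integers of norm below $250\,000$, except that $M_2$ misses the elements $3\bar\rho\ve^{2k}$.
\item If the same holds without the bound on the norm, then $\Ccl_K=\{1,\pi,3,3\pi,3\rho,3\bar\rho\}$, and every lattice obtained from the zero lattice by five escalations is universal.
\end{enumerate}
\end{theorem}

For $D=3$, put $L_b=\qf{1,\ve}\perp[\kappa,b,\bar\kappa]$. Let $\mathcal S=\{1,\ve,\kappa,\bar\kappa,\ve\kappa,\ve\bar\kappa\}$; up to squares of units, these are the totally positive elements of norms $1$ and $13$.

\begin{theorem}[{\cite[Thm.~6.2, Props.~6.3, 6.7, Lemmas 6.4, 6.8, 6.10]{KR}}]\label{th:KR3}
Let $D=3$, and let $L$ be a classical lattice representing all of $\mathcal S$.
\begin{enumerate}
\item The ten elements of the Norm-37-Theorem lie in $\Cdiag_K\subset\Ccl_K$.
\item $L$ represents all totally positive integers of norm at most $250\,000$, except possibly those of norm $37$.
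\item $L=\qf{1,\ve}\perp L'$, where $L'$ represents one of $1,\ve,2,\eta,\kappa$ and one of $1,\ve,2,\bar\eta,\bar\kappa$.
\item If $[\kappa,b,\bar\kappa]$ is a classical lattice representing neither $\ve$ nor $2$, then up to sign and conjugation $b\in\{0,1,2,\sqrt3,1+\sqrt3\}$. For these five values, $L_b$ represents all totally positive integers of norm at most $250\,000$, apart from at most nine classes of norm at most $169$.
\item $\qf{1,\ve,2}$ represents every totally positive $\alpha\not\equiv\pm(1+2\sqrt3)\pmod4$.
\end{enumerate}
\end{theorem}

\section{Ternary lattices}\label{se:ternary}

Over $\co_\q$, the letter $H$ denotes an integer-valued binary lattice such that $4\det H$ is a unit. At $\p$, its form is $xy$ or $x^2+xy+y^2$. We call a ternary lattice $\Lambda$ \emph{hereditary} if every $\Lambda_\q$ is, after scaling, of the shape
\[
H\perp\qf c,\qquad -1-\ord_\q4\leq\ord_\q c\leq1.
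\]
Its \emph{level} is the product of the primes $\q$ with $\ord_\q c$ odd. Put $s_\q=1$ if $H$ is isotropic and $s_\q=-1$ otherwise.

The vectors of $H\perp\qf c$ with integral $Q$-value form a lattice $H\perp\qf{c'}$ with $\ord_\q c'\in\{0,1\}$ and the same orthogonal group. Its rotation group is the normaliser, modulo scalars, of a hereditary quaternion order. Eichler's mass formula \cite[Chs.~22, 26]{Vo} therefore gives
\begin{equation}\label{eq:mass}
\sum_{\Lambda'}\frac1{|O^+(\Lambda')|}=\frac{\zeta_K(-1)}2\prod_{\q\mid\text{level}}\frac{\NN\q+s_\q}2 ,
\end{equation}
where the sum runs over the classes in the genus. Here $\zeta_K(-1)=1/12$ for $D=2$ and $1/6$ for $D=3$. We call this sum the \emph{mass}.

A rotation of finite order $n$ satisfies $2\cos(360^\circ/n)\in K$. Thus $n$ divides $6$ or $8$ if $D=2$, and $n$ divides $12$ if $D=3$.

\begin{lemma}\label{le:group}
Let $\Lambda$ be hereditary with level divisible by an odd prime $\q$. Then $O^+(\Lambda)$ is cyclic or dihedral. Suppose further that $\Lambda$ is stable under the sign changes of an orthogonal basis of $K\Lambda$ with values $c_1,c_2,c_3$, and that no $c_ic_j$ or $3c_ic_j$ with $i\neq j$ is a square. Then $|O^+(\Lambda)|=4$.
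\end{lemma}

\begin{proof}
The group acts on the plane $H/\q H$ with kernel of odd order, and the orthogonal group of this plane is dihedral. This excludes $A_4$, $S_4$ and $A_5$. A dihedral group properly containing the four sign changes of determinant $1$ has a rotation of order $3$ or $4$ about one of the three axes. The plane orthogonal to that axis then has determinant $3$ or $1$ modulo squares.
\end{proof}

The next lemma explains why two residue classes modulo $2$ behave better than the others.

\begin{lemma}\label{le:dyadic}
Let $Y$ be a unimodular ternary $\co_\p$-lattice of determinant $\delta$ which represents an element of order $1$. Then $Y$ has a unique integer-valued overlattice $\Lambda$ of index $2$, and $\Lambda\simeq\qf u\perp H^\varpi$ with $u\equiv\delta\pmod2$.
\begin{enumerate}
\item If $Y$ is anisotropic, then $\Lambda$ is $\co_\p$-maximal and $Y$ contains every $v\in\Lambda$ with $Q(v)\equiv0,\delta\pmod2$.
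\item Let $Y$ be isotropic. Let $v\in Y$ be such that $Q(v)\equiv\delta\pmod2$ and $-\delta Q(v)$ is not a square modulo $4$. Then $\co_\p v+\p Y$ is stable under $O(\Lambda)$. It represents every $n\equiv0,\delta\pmod2$ which is not a unit in $-5\delta K_\p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $Q\colon Y/\p Y\to\co/2\co$ is additive and surjective, so its kernel is a line. If $y$ spans it, the unique overlattice is $\Lambda=Y+\co_\p\varpi^{-1}y$.

The lattice $\Lambda$ is the orthogonal sum of a $\p^{-1}$-modular plane and a unimodular line. Adding the generator of the line to basis vectors of the plane, we can make their $Q$-values even. Splitting off the new plane gives $\Lambda=\co_\p e\perp H^\varpi$ with $Q(e)=u$ a unit. Up to squares of units, $\delta=-u$ if $H$ is isotropic and $\delta=3u$ otherwise.

The form $\varpi B$ on $\Lambda/\p\Lambda$ is alternating, with radical spanned by $e$. Hence the unimodular sublattices of index $2$ contain $\co_\p e+\p\Lambda$ and correspond to the three lines of $H/\p H$. The line corresponding to $Y$ is non-isotropic, since $Y$ represents an element of order $1$.

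In case (1), $\Lambda$ consists of all vectors with integral $Q$-value. Vectors outside $\co_\p e+\p\Lambda$ have $Q\equiv\varpi$ or $u+\varpi\pmod2$. This proves (1).

In case (2) we have $Q=ux^2+\varpi bc$ on $\Lambda$. There is just one non-isotropic line, so $Y=\{b\equiv c\bmod\p\}$ is stable under $O(\Lambda)$. The vectors of $Y$ with $Q\equiv u\pmod2$ have $x$ odd and $b,c$ even. They form two cosets of $\p Y$. On the coset $b\not\equiv c\pmod2$ we have $Q\equiv ux^2\pmod4$. Hence $v$ lies in the other coset $e+\p Y$, and $O(\Lambda)$ preserves this coset.

The values of $\co_\p e+\p Y$ are $ux^2+\varpi^3b'c'$ with $b'\equiv c'\pmod\p$. The second term takes all values of order $3$ or at least $5$. Thus all $n\equiv u\pmod2$ occur, except possibly those with $\ord(n-ux^2)=4$ for some $x$; these lie in $5uK_\p^2$. In the same way $Y$ is universal, so $\p Y$ represents all of $2\co_\p$.
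\end{proof}

For $D=2$, let $\omega$ be a primitive cube root of unity and let $h$ be the norm from $K(\omega)$ to $K$.

\begin{lemma}\label{le:omega}
If $\xi\in\co[\omega]$ and $h(\xi)\not\equiv1+\sqrt2\pmod2$, then $h(\xi)\to\qf{1,3}$.
\end{lemma}

\begin{proof}
Let $\xi=a+b\omega$. If one of $a,b,a-b$ is divisible by $2$, then some $\omega^k\xi$ lies in $\co[\sqrt{-3}]$. Otherwise these are the three nonzero residues modulo $2$, and $a^2-ab+b^2\equiv1+\sqrt2$.
\end{proof}

We shall use the following six lattices $T$. Here $\delta$ is the determinant modulo squares.
\[
\begin{array}{cllll}
\toprule
D&T&\delta&\q&\text{residues mod }2\\
\midrule
2&E=\qf{1,\pi,3}&3\pi&(3)&0,\ \sqrt2\\
2&T_3=\qf{1,\pi,3\pi}&3&(3)&0,\ 1\\
2&T_5=\qf1\perp[\pi,\ve,3\pi]&5&(5)&0,\ 1\\
2&T_{17}=\qf\pi\perp[3,\ve,\rho]&7+4\sqrt2&(\delta)&0,\ 1\\
2&T_{31}=\qf1\perp[\pi,\ve,11+7\sqrt2]&7+3\sqrt2&(\delta)&0,\ 1+\sqrt2\\
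3&T_{13}=\qf{1,\ve,\kappa}&\ve\kappa&(\kappa)&0,\ 1\\
\bottomrule
\end{array}
\]
Let $T^*$ be the lattice which equals the dual of $T$ at $\q$ and equals $T$ elsewhere. We call $\beta\in\co_\p$ \emph{admissible} for $T$ if it has one of the two listed residues and $\beta\notin-\delta K_\p^2$.

\begin{proposition}\label{pr:six}
Let $\beta\in\q^{-1}$ be totally positive and admissible for $T$, with $\beta\notin-\delta K_\q^2$. If $T=T_{31}$, assume also that $-\delta\beta$ is a square, possibly zero, modulo $\rho$. Then $\beta\to T^*$.
\end{proposition}

\begin{proof}
Each $T$ is unimodular away from $\p\q$ and anisotropic at $\q$. Indeed, $-\pi$ is a nonsquare modulo $3$, $5$ and $7+3\sqrt2$, $-3\pi$ is a nonsquare modulo $7+4\sqrt2$, and $-\ve$ is a nonsquare modulo $\kappa$. So $T$ is anisotropic at $\p$ as well.

Let $\Lambda$ be the $\co$-maximal lattice containing $T$, and put $\Lambda^*=\Lambda+T^*$. Both are hereditary of level $\p\q$, with the same local orthogonal groups, and $\Lambda^*$ represents $\beta$ locally. By \eqref{eq:mass}, the masses for the six rows are
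\[
\tfrac1{12},\quad\tfrac1{12},\quad\tfrac14,\quad\tfrac16,\quad\tfrac5{16},\quad\tfrac14.
\]

\emph{The lattices $E$ and $T_3$.} The form on $\Lambda$ is $h(\xi)+\pi z^2$ or $\pi h(\xi)+z^2$, respectively. Its rotation group is dihedral of order $12$, so the class number is $1$. Thus $\beta$ has this shape with $\sqrt{-3}\,\xi\in\co[\omega]$ and $z\in\co$. Admissibility forces $h(\xi)$ to be even. Lemma~\ref{le:omega}, applied to $\sqrt{-3}\,\xi$, gives $h(\xi)\to\qf{1,1/3}$, as needed.

\emph{The lattices $T_5$ and $T_{13}$.} The reflections in the first two basis vectors preserve $T$, hence $\Lambda$. By Lemma~\ref{le:group}, $|O^+(\Lambda)|=4$, so the class number is $1$ and $\beta\to\Lambda^*$. By Lemma~\ref{le:dyadic}(1), the representing vector lies in $T^*$.

\emph{The lattice $T_{17}$.} Consider $\co^3$ with the form
\[
Q=\rho(x_1+x_2+x_3)^2-\bar\pi(x_1x_2+x_2x_3+x_3x_1).
\]
Its sublattice $x_1\equiv x_2\pmod2$ has the basis $\ve(1,-1,0)$, $(1,1,-\ve)$, $(0,0,-1)$, which gives $T_{17}$. Four times the determinant of $\co^3$ has order $2$ at $\p$. An integer-valued proper overlattice would therefore be isotropic at $\p$, so $\co^3=\Lambda$.

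The rotation group contains a copy of $S_3$. It has no element of order $6$, since the reflection in $(1,1,1)$ is not integral. So it has order $6$, the class number is $1$, and $\beta\to\Lambda^*$. If $x_1,x_2,x_3$ are pairwise incongruent modulo $2$, then $Q\equiv\sqrt2$ or $1+\sqrt2\pmod2$. Hence a permutation of the coordinates moves the representing vector into $T^*$.

\emph{The lattice $T_{31}$.} As for $T_5$, we have $|O^+(\Lambda)|=4$, and it suffices to prove $\beta\to\Lambda^*$. The lattice $\Lambda_1$ with form $x^2+\sqrt2xy+y^2+\delta z^2$ is maximal on the same space. Its rotation group is dihedral of order $16$. By the mass, $\Lambda$ and $\Lambda_1$ are the only two classes.

The rotation of order $8$ permutes the eight isotropic lines of $\Lambda_1/\rho\Lambda_1$ transitively, because its fourth power fixes none of them. So all $\rho$-neighbours of $\Lambda_1$ are isometric. The neighbour graph of the genus is connected, by strong approximation and since $K$ has narrow class number $1$. Hence all these neighbours are isometric to $\Lambda$.

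Suppose that $v\in\Lambda_1^*$ has $Q(v)=\beta$. As $-\delta\beta$ is a square modulo $\rho$, the vector $v$ is orthogonal to an isotropic line modulo $\rho$. It lies in the corresponding neighbour, so $\beta\to\Lambda^*$.
\end{proof}

We also need one isotropic lattice over each field.

\begin{proposition}\label{pr:U}
Put $(\lambda,\theta)=(\pi,\rho)$ if $D=2$, and $(\lambda,\theta)=(\eta,\ve)$ if $D=3$. Let $n\in\co$ be totally positive, with $n\equiv0$ or $1+\varpi\pmod2$. Assume that $n$ is not an odd element of $-5\theta K_\p^2$. If $D=3$, assume also $n\not\equiv-1\pmod{\sqrt3}$. Then $n$ is represented by $U=\qf{1,\lambda,\lambda\theta}$.
\end{proposition}

\begin{proof}
Put $\q=(\rho)$ or $(\sqrt3)$, respectively. Then $U$ is unimodular away from $\p\q$ and isotropic at $\q$, hence also at $\p$. It represents $n$ at every odd prime.

Let $f_1,f_2,f_3$ be the standard basis. The lattice $Y=\varpi^{-1}\{x\in U_\p\mid Q(x)\in2\co_\p\}$ has the basis $f_1,f_2,(f_2+f_3)/\varpi$. It is unimodular of determinant $\theta$, up to squares, and represents $\lambda$. The vector $v=f_1+f_2$ satisfies the assumptions of Lemma~\ref{le:dyadic}(2), because $-\theta Q(v)$ equals $-\rho^2$ or $-(11+6\sqrt3)$.

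Let $\Lambda$ and $U'$ agree with $U$ at the odd primes. At $\p$, let them be the overlattice of $Y$ and the lattice $\co_\p v+\p Y\subset U_\p$, respectively. Then $\Lambda$ is hereditary of level $\p\q$ and mass $1/4$. It is stable under the sign changes of the $f_i$, so it has class number $1$ by Lemma~\ref{le:group}. All local orthogonal groups of $\Lambda$ preserve $U'$, so $U'$ has class number $1$ too. It represents $n$ locally, hence globally, and $U'\subset U$.
\end{proof}

\section{Adding a fourth vector}\label{se:fourth}

We now look for $t$ such that $\alpha-\gamma t^2$ is totally positive and admissible. View $\co$ as a lattice in $\mathbb R^2$ via $z\mapsto(z,\bar z)$; all rectangles have sides parallel to the axes. Put $c_k=\max\{(k+\sqrt D)^2,k^2\ve\}$. For $D=2$ we have $c_1<5.83$, $c_2<11.66$ and $c_3<21.73$. For $D=3$ we have $c_1<7.47$ and $c_3<33.59$.

\begin{lemma}\label{le:box}
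Let $\alpha$ be large, $0\prec\gamma\in K$ and $0\neq\mu\in\co$, with $c_k|\NN(\mu)|\sqrt{\NN(\gamma)}<2000$. Then every residue class modulo $\mu$ contains $k$ elements $t$ with $\alpha-\gamma t^2\succ0$. They can be chosen in an arithmetic progression whose difference generates $\mu\co$.
\end{lemma}

\begin{proof}
The condition on $t$ defines an open rectangle of area $4\sqrt{\NN(\alpha/\gamma)}$. After translating and dividing by $\mu$, it suffices to find $k$ points of $\co$, in progression with unit difference, in a closed rectangle $I\times J$ of area $c_k$.

Multiplying by a unit, we make the ratio of the sides at most $\ve$. Then $|I|,|J|\geq k$ and $|I|+|J|\geq2k+2\sqrt D$. Choose $b\in\Z$ such that the centres of $I-b\sqrt D$ and $J+b\sqrt D$ are at most $\sqrt D$ apart. The intersection of these intervals has length at least $k$, so it contains $k$ consecutive integers $a$. Take the points $a+b\sqrt D$.
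\end{proof}

\begin{lemma}\label{le:nonsquare}
Let $A,G\in\co_\p$ satisfy one of the following:
\begin{enumerate}
\item[(a)] $\ord G=1$;
\item[(b)] $A$ is odd and $\ord G\leq2$;
\item[(c)] $A$ is even and $G\equiv1+\varpi\pmod2$.
\end{enumerate}
Then $A+Gt^2$ is a nonsquare for all $t$ in some odd class modulo $\p^4$, and also for all $t$ in some even class modulo $\p^3$.
\end{lemma}

\begin{proof}
Such a class determines $t^2$ modulo $8$. So we need one $t$ of each parity for which $A+Gt^2$ is not a square modulo $8$.

The orders below $6$ of differences of two odd squares are $2$ and $5$. For two even squares they are $2$ and $4$. Starting from any $t$, these orders are attained on replacing $t$ by $t+\varpi$, and by $t+2\varpi$ ($t$ odd) or $t+2$ ($t$ even).

In case (a) we can thus change $A+Gt^2$ by an element of order $3$. In case (b) with $\ord G=2$, or with $G$ odd and $t$ even, the value is odd and can be changed by an element of order $4$. In case (b) with $G$ and $t$ odd, it is even and can be changed by an element of order $5$. In each situation, the two values are not both squares modulo $8$.

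In case (c), $A+Gt^2$ has the parity of $t$. Two squares of this parity differ modulo $4$ by $0$ or by $\Delta=(t+\varpi)^2-t^2$. The values at $t$ and $t+\varpi$ differ by $G\Delta$, which is neither.
\end{proof}

\begin{proposition}\label{pr:fourth}
Let $T$ be one of the six lattices above, contained in a classical lattice $L$. Let $w\in L\setminus KT$ have its orthogonal projection $w_0$ in $T^*$, and put
\[
\gamma=Q(w-w_0)=\det(T+\co w)/\det T.
\]
Let $\alpha$ be large, with $\ord_\q\gamma\leq0$ or $\alpha\notin\q$. Suppose that $\alpha-\gamma t^2$ is admissible for all $t$ in some class modulo $\p^j$. Then $\alpha\to L$ in each of the following cases:
\begin{enumerate}
\item $D=2$, $T\neq T_{31}$, and either $j=4$, $\NN(\gamma)\leq33$, or $j=3$, $\NN(\gamma)\leq132$;
\item $D=3$, $j\leq4$ and $\NN(\gamma)\leq13$;
\item $T=T_{31}$, $j=3$, $\NN(\gamma)\leq9$, $w_0\notin T$, and $\gamma$ is a unit at $\rho$.
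\end{enumerate}
\end{proposition}

\begin{proof}
Put $\beta=\alpha-\gamma t^2$, so that $\beta\equiv Q(tw_0)\pmod\co$. If $w_0\notin T$ and $t\notin\q$, then $Q(tw_0)$ has order $-1$ at $\q$ and $\beta$ lies in its square class. Thus $\beta\notin-\delta K_\q^2$. If $w_0\in T$, then $\beta$ is a unit at $\q$ for all $t$ outside at most two classes modulo $\q$, with the same conclusion.

In cases (1) and (2), Lemma~\ref{le:box} with $k=3$ therefore gives $t$ such that Proposition~\ref{pr:six} applies to $\beta$. In case (3) we also prescribe $t$ modulo $\rho$ so that $-\delta\beta$ is a square modulo $\rho$. This is possible because the binary form $s^2-\delta\gamma t^2$ takes every value modulo $\rho$. We then use Lemma~\ref{le:box} with $k=2$ and $|\NN(\mu)|=56$.

Hence $\beta=Q(v)$ for some $v\in T^*$. On $T^*/T\simeq\co/\q$, the value of $Q$ modulo $\co$ determines a class up to sign. So we may assume $v-tw_0\in T$. Then $v+t(w-w_0)$ lies in $L$ and represents $\alpha$.
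\end{proof}

\section{Universality criterion set for $\qq2$}\label{se:2}

In this section $D=2$.

\begin{theorem}\label{th:2}
We have
\[
\Ccl_{\qq2}=\{1,\ 2+\sqrt2,\ 3,\ 3(2+\sqrt2),\ 3(3\pm\sqrt2)\},
\]
and five escalations of the zero lattice always give a universal lattice. The lattice $M_2$ misses exactly the totally positive integers $3\bar\rho\ve^{2k}$, and the other twelve lattices $M_i$ are universal.
\end{theorem}

By Theorem~\ref{th:KR2}, this follows from the next proposition, whose proof takes up the rest of the section.

\begin{proposition}\label{pr:thirteen}
Each of the thirteen lattices $M_i$ represents every large element.
\end{proposition}

Most cases follow from Proposition~\ref{pr:fourth}. We prepare three lemmas for the others.

\begin{lemma}\label{le:W}
Every totally positive $n\equiv\sqrt2,\,1+\sqrt2\pmod2$ equals $x^2+\pi(y^2+2z^2)$ with $y$ odd. Every totally positive multiple of $2\sqrt2$ is represented by $\qf{1,\pi,2\pi}$.
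\end{lemma}

\begin{proof}
By Theorem~\ref{th:CKR}, every totally positive $n$ equals $x^2+\pi(a^2+\sqrt2ab+b^2)$. For the two given residues the bracket is odd, so we may assume that $a$ is odd and $b=\sqrt2c$. The bracket is then $(a+c)^2+c^2$, the sum of an odd and an even square. This proves the first claim. The second follows from the first and from $4n=(2x)^2+\pi\bigl((2a+\sqrt2b)^2+2b^2\bigr)$.
\end{proof}

The next lemma removes the restriction modulo $2$, at the price of a factor $\rho^2$.

\begin{lemma}\label{le:rho}
Let $\beta\succ0$.
\begin{enumerate}
\item If $\beta\in\pi^{-1}\co$ is a unit at $3$ and $\beta\notin-3\pi K_\p^2$, then $\rho^2\beta\to\qf{1,3,1/\pi}$.
\item If $\beta\in\co$ is a unit at $5$ and $\beta\notin-5K_\p^2$, then $\rho^2\beta\to T_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the maximal lattices of class number $1$ from the proof of Proposition~\ref{pr:six}.

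(1) The maximal lattice containing $T_3$ represents $\pi\beta$. So $\beta=h(\xi)+z^2/\pi$ with $\xi\in\co[\omega]$ and $z\in\co$. By Lemma~\ref{le:omega} we may assume $h(\xi)\equiv1+\sqrt2\pmod2$. After multiplying by a power of $\omega$, we have $\xi=(a+b\sqrt{-3})/2$ with $a\equiv b\pmod2$ and $a$ odd. Put
\[
a'=(1-\pi)a-4z,\qquad b'=\rho b,\qquad z'=\pi a+(1-\pi)z.
\]
Then $\xi'=(a'+b'\sqrt{-3})/2$ lies in $\co[\omega]$, and $\rho^2\beta=h(\xi')+z'^2/\pi$. Moreover,
\[
h(\xi')=\rho^2h(\xi)+(2z-a)(2z+\pi a)\equiv1\pmod2,
\]
so Lemma~\ref{le:omega} applies to $\xi'$.

(2) The maximal lattice is $\co^3$ with $Q=x^2+\pi(y^2+yz)+\bar\rho z^2$. Indeed, its sublattice with $z$ even is $T_5$, with basis $(1,0,0)$, $(0,1,0)$, $(0,-1,\pi)$. Let $v=(x,y,z)$ represent $\beta$; we may assume that $z$ is odd. Replacing $y$ by $-y-z$ if necessary, we make $y$ odd too.

The vector $r=(1,0,1)$ has $Q(r)=\bar\pi\rho$. The reflection in $r$ sends $\rho v$ to $\rho v-kr$, where $k=(2x+\pi y+2\bar\rho z)/\bar\pi$ is an odd integer. The last coordinate of this vector is even.
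\end{proof}

For $M_{10}$, Lemma~\ref{le:box} is too weak. We sharpen it by using the position of the centre of the rectangle.

\begin{lemma}\label{le:three}
Let $\alpha$ be large, $\gamma\succ0$, $\NN(\gamma)\leq25/2$, and let $t_0\in\co$ be prime to $\rho$. Then at least three elements $t\equiv t_0\pmod{\rho^2}$ satisfy $\alpha-\gamma t^2\succ0$.
\end{lemma}

\begin{proof}
Write $t=t_0+\rho^2z$. The condition puts $z$ in an open rectangle $R$ of area greater than $11.542$, with centre $c=-t_0/\rho^2$. The centre has the following property:
\begin{equation}\label{eq:centre}
2c\notin\co,\qquad\text{and}\qquad\mu c\in\co\ \text{ for some $\mu\in\co$ of norm }49.
\end{equation}
This property survives translations by $\co$, multiplication by units and conjugation. We use these symmetries freely.

Suppose that $R$ contains at most two points of $\co$. Enlarge it to an open rectangle $R'=(x_1,x_2)\times(y_1,y_2)$ which is maximal with this property. Distinct points of $\co$ share no coordinate, so $R'$ contains exactly two points. After multiplication by a unit, their difference is totally positive. It is not a sum of two totally positive integers, since that would give a third point. The only such indecomposable elements are $1$ and $\pi$, up to units. So we may assume that the two points are $\{0,\sqrt2\}$ or $\{0,1\}$.

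In the first case $R'$ omits $\pm1$ and $\sqrt2\pm1$, so it lies in
\[
R_1=(-1,\ve)\times(-\ve,1).
\]
In the second case $R'$ omits $-1$, so after conjugation $y_1\geq-1$. It omits $-\ve$ and $2\pm\sqrt2$, so $x_1\geq-\ve$ and $x_2,y_2\leq\pi$. Omitting $2$, $-\sqrt2$, $\ve$ and $\bar\ve$ gives four alternatives:
\begin{gather*}
x_2\leq2\ \text{ or }\ y_2\leq2;\qquad x_1\geq-\sqrt2\ \text{ or }\ y_2\leq\sqrt2;\\
x_2\leq\ve\ \text{ or }\ y_1\geq\bar\ve;\qquad x_1\geq\bar\ve\ \text{ or }\ y_2\leq\ve.
\end{gather*}
Hence $R'$ lies in one of
\[
(-\sqrt2,\ve)\times(-1,2),\qquad(-\ve,\pi)\times(\bar\ve,\sqrt2),\qquad(\bar\ve,2)\times(-1,\pi),
\]
or, up to the symmetry $z\mapsto1-z$, in one of
\[
R_2=(-\ve,\ve)\times(-1,\sqrt2),\qquad R_3=(-\sqrt2,2)\times(-1,\ve).
\]
The first three have area below $11.5$, which is too small.

Each $R_i$ has area $6+4\sqrt2<11.657$. So the sides of $R$ exceed $99\%$ of the sides of the $R_i$ containing it. In each coordinate, the two centres then differ by less than $0.5\%$ of the side of $R_i$. We compare this with \eqref{eq:centre}.
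\begin{itemize}
\item For $R_1$, with centre $(1/\sqrt2,-1/\sqrt2)$, we get $49|\NN(2c-\sqrt2)|<49\cdot0.036^2<1$. So $2c=\sqrt2$.
\item For $R_2$, with centre $(0,(\sqrt2-1)/2)$, we get $49|\NN(c)|<49\cdot0.025\cdot0.221<1$. So $c=0$.
\item For $R_3$, both coordinates of $c$ are within $0.018$ of $(1-1/\sqrt2,1/\sqrt2)$. So $9.2<\NN(\mu c)<11.1$. But $10$ and $11$ are not norms, as $5$ and $11$ are inert.
\end{itemize}
Each case is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:thirteen}]
Let $\alpha$ be a large element of least norm not represented by $M_i$. By Theorem~\ref{th:KR2}(1), $M_i$ represents every totally positive integer with norm strictly between $63$ and $\NN(\alpha)$. Since $2$ is a square, $2\nmid\alpha$.

The values of $M_1=\qf{1,3}\otimes\qf{1,\pi}$ are stable under multiplication by $3$ and by $1+\pi=\rho$. So $\alpha$ is prime to $3\rho$ if $i=1$.

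The values of $M_{10}$ are
\begin{equation}\label{eq:M10}
x^2+3y^2+(z^2+5t^2)/\pi,\qquad z\equiv t\pmod\p.
\end{equation}
They are stable under conjugation. They are also stable under multiplication by $7$: multiply $x+y\sqrt{-3}$ by $2+\sqrt{-3}$ and $z+t\sqrt{-5}$ by $\sqrt2+\sqrt{-5}$. As $7=\rho\bar\rho$, we may assume $\rho\nmid\alpha$ if $i=10$.

\smallskip
\emph{Step 1: $i=2,8,20,41$.} Take $T=E$ and $w=e_4$. Then $\gamma=\gamma_i$ is odd, with norm at most $127/9$. For $t\equiv\alpha\pmod\p$, the element $\beta=\alpha-\gamma t^2$ is even. Lemma~\ref{le:nonsquare}(a), applied to $-3\pi\beta$, gives an admissible class. So $\alpha\to M_i$ by Proposition~\ref{pr:fourth}.

\smallskip
\emph{Step 2: $i=19,22$.} Both lattices contain $\qf{1,\pi,2\pi}$, so $\alpha\equiv1\pmod2$ by Lemma~\ref{le:W}. One of $\alpha-3$ and $\alpha-3\ve^2$ is divisible by $2\sqrt2$, which settles $M_{19}$. In $M_{22}$ we have
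\[
Q(\pi e_3+ze_4)=\pi(\sqrt2z+1)^2+16+11\sqrt2.
\]
Apply the first claim of Lemma~\ref{le:W} to $\alpha-16-11\sqrt2\equiv1+\sqrt2\pmod2$, and write its odd variable as $\sqrt2z+1$. This represents $\alpha$.

\smallskip
\emph{Step 3: $i=1,4,7,10,11,13,42$ and $\alpha$ even.} Take $T=E$, with $w=\sqrt2e_4$ for $i=10,11,13$ and $w=e_4$ otherwise. Then $w_0\in E^*$, and $\gamma$ has order $1$ and norm at most $50$. Lemma~\ref{le:nonsquare}(b), applied to $-(\alpha-\gamma t^2)/(3\pi)$, gives an admissible class modulo $\p^3$. Proposition~\ref{pr:fourth} applies.

\smallskip
\emph{Step 4: most cases with $\alpha$ odd.} We use the following sublattices.
\[
\begin{array}{rlllll}
\toprule
i&\alpha\bmod2&T&\text{basis of }T&w&\gamma\\
\midrule
4&1,\ 1+\sqrt2&T_3&e_1,e_2,e_4&e_3&(7+\sqrt2)/3\\
11&1,\ 1+\sqrt2&T_5&e_1,e_2,e_4&e_3&(43+29\sqrt2)/(5\ve^2)\\
1&1&T_3&e_1,e_2,e_4&e_3&3\\
7&1&T_{17}&e_2,e_3,e_4&e_1&1\\
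10&1&T_5&e_1,e_2,e_4&e_3&3\\
13&1&T_5&e_1,e_2,e_4&e_3&(41+28\sqrt2)/(5\ve^2)\\
13&1+\sqrt2&T_{31}&e_1,e_2,e_4-\ve e_3&e_3&(41+28\sqrt2)/(33+23\sqrt2)\\
\bottomrule
\end{array}
\]
In every row $w_0\in T^*$, and $\gamma$ is odd with norm at most $9$; in the last row the norm is $113/31$. Take $t$ odd in the first two rows when $\alpha\equiv1+\sqrt2$, and $t$ even otherwise. Then $\alpha-\gamma t^2$ has one of the residues listed for $T$. Lemma~\ref{le:nonsquare}(b), applied to $-(\alpha-\gamma t^2)/\delta$, and Proposition~\ref{pr:fourth} give $\alpha\to M_i$.

\smallskip
\emph{Step 5: the rest of $i=7,42$.} Put $f=e_3-e_4$. In $M_7$, the vectors $e_1,e_2,f,\rho e_3-f$ span
\[
\qf{1,\pi,\bar\pi\rho}\perp\qf{29+19\sqrt2}.
\]
The remaining case is $\alpha\equiv1+\sqrt2\pmod2$. Then $\alpha-29-19\sqrt2\equiv0\pmod2$, and Proposition~\ref{pr:U} applies.

In $M_{42}$, the vectors $e_1,e_2,f,\bar\rho e_3-\bar\pi f$ span
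\[
\qf{1,\pi,\pi\bar\rho}\perp\qf{\gamma},\qquad\gamma=17-8\sqrt2.
\]
We use the conjugate of Proposition~\ref{pr:U}. If $\alpha\equiv1\pmod2$, it applies to $\alpha-\gamma$. If $\alpha\equiv1+\sqrt2\pmod2$, it applies to $\alpha$ or to $\alpha-4\gamma$, since these lie in different square classes of $K_\p$.

\smallskip
\emph{Step 6: $i=1$ and $\alpha\equiv1+\sqrt2\pmod2$.} The element $\pi\equiv-1$ is a nonsquare modulo $\rho$. So $\alpha\equiv\gamma t^2\pmod{\rho^2}$ is solvable for $\gamma=3$ or for $\gamma=3\pi$. As $49c_1\sqrt{18}<2000$, there is a solution with $\beta=\alpha-\gamma t^2\succ0$. This $\beta$ is prime to $3$.

If $\gamma=3\pi$, then $\beta$ is odd and Lemma~\ref{le:rho}(1) gives $\beta=x^2+3y^2+z^2/\pi$. Here $z$ must be even, so $\beta\to E$. If $\gamma=3$, then $\beta\not\equiv0,1\pmod2$, so $\beta\notin-3K_\p^2$. The same lemma, applied to $\beta/(\pi\rho^2)$, gives $\beta\to T_3$. In both cases $\alpha\to M_1$.

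\smallskip
\emph{Step 7: $i=10$ and $\alpha\equiv1+\sqrt2\pmod2$.} Modulo $\rho$, the element $5/\pi\equiv2$ is a square and $3$ is not. So $\alpha\equiv\gamma t_0^2\pmod{\rho^2}$ is solvable for $\gamma=5/\pi$ or for $\gamma=3$. Put $m=3$ or $m=5$, respectively.

Order the elements $t$ supplied by Lemma~\ref{le:three} by their first coordinate, and take three consecutive ones. They are pairwise incongruent modulo $m$. Indeed, the segment between two congruent ones would contain $m-1\geq2$ further such elements. So for one of them, $\beta=\alpha-\gamma t^2$ is a unit at $m$.

If $\gamma=5/\pi$, then $\pi\beta\not\equiv0,1\pmod2$, and Lemma~\ref{le:rho}(1) gives $\beta=x^2+3y^2+z^2/\pi$. Integrality of $\alpha$ forces $z\equiv t\pmod\p$, so $\alpha$ has the form \eqref{eq:M10}. If $\gamma=3$, then $\beta\not\equiv0,1\pmod2$, and Lemma~\ref{le:rho}(2) gives $\alpha\to T_5\perp\qf3=M_{10}$.

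Every case contradicts the choice of $\alpha$.
\end{proof}

\section{Universality criterion set for $\qq3$}\label{se:3}

In this section $D=3$. The squares modulo $4$ are $0$, $2\sqrt3$ and $\pm1$.

\begin{theorem}\label{th:3}
A classical lattice representing all of $\mathcal S$ represents every totally positive integer whose norm is not $37$. Consequently,
\[
\Ccl_{\qq3}=\Cdiag_{\qq3}=\{1,\ \ve,\ 4\pm\sqrt3,\ \ve(4\pm\sqrt3),\ 7\pm2\sqrt3,\ \ve(7\pm2\sqrt3)\}.
\]
\end{theorem}

We deduce this from two propositions. The first one, together with \cite[Lemma~6.10]{KR}, proves \cite[Conj.~6.9]{KR}. The second one replaces the ternary conjecture of \cite{KR}.

\begin{proposition}\label{pr:five}
For $b\in\{0,1,2,\sqrt3,1+\sqrt3\}$, the lattice $L_b$ represents every large element.
\end{proposition}

\begin{proposition}\label{pr:eta}
Let $L=\qf{1,\ve}\perp L'$ be a classical lattice representing all of $\mathcal S$. If $L'$ represents $\eta$ or $\bar\eta$, then $L$ represents every large element.
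\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:3}]
By Theorem~\ref{th:KR3}(1) and (2), it suffices to represent every large $\alpha$ by $L=\qf{1,\ve}\perp L'$. Theorem~\ref{th:CKR} and Proposition~\ref{pr:eta} do this if $L'$ represents $1$, $\ve$, $\eta$ or $\bar\eta$. If $L'$ represents none of these and does not represent $2$, then Theorem~\ref{th:KR3}(3), (4) and Proposition~\ref{pr:five} apply.

So we may assume that $L$ contains $\qf{1,\ve,2}$. The scaled lattice $L^\ve$ also represents $\mathcal S$, so we may assume the same for it. The elements $\alpha$ and $\ve\alpha$ are not both $\equiv1\pmod2$. By Theorem~\ref{th:KR3}(5), $\alpha\to L$ or $\ve\alpha\to L^\ve$, and these two statements are equivalent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:eta}]
Let $\alpha$ be large. The assumptions are stable under conjugation and under scaling by $\ve$. So we may assume that $\alpha$ is even or $\alpha\equiv1\pmod2$, and that some $f\in L'$ has $Q(f)=\eta$.

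If $\alpha$ is even, Proposition~\ref{pr:U} gives $\eta\alpha=z^2+\eta(x^2+\ve y^2)$. Then $\eta\mid z$, so $\alpha\to\qf{1,\ve,\eta}$.

Let $\alpha\equiv1\pmod2$. By Theorems~\ref{th:CKR} and~\ref{th:KR3}(3), we may assume that some $g\in L'$ has $m=Q(g)\in\{\bar\kappa,2,\bar\eta\}$. Put $c=B(f,g)$.

Suppose that $m=\bar\kappa$. Use the conjugate of $T_{13}$ and $w=f$. Then $\gamma=\eta-c^2/\bar\kappa$ has order $0$ or $1$ and norm at most $6$, and $\ord_{\bar\kappa}\gamma\leq0$. Lemma~\ref{le:nonsquare}(b) with $t$ even and Proposition~\ref{pr:fourth} give $\alpha\to L$.

In the other two cases, the Cauchy--Schwarz inequality gives, up to sign, $c\in\{0,1,\varpi\}$ for $m=2$ and $c\in\{0,1,\sqrt3,2\}$ for $m=\bar\eta$.

Suppose that $c$ is odd. Then $\Delta=\eta m-c^2\in\{5+2\sqrt3,5,3\}$, and
\[
\eta\,Q(uf+tg)=(\eta u+ct)^2+\Delta t^2.
\]
For $t\in\{1,\ve\}$ put $n=\eta\alpha-\Delta t^2\succ0$. Then $n\equiv\sqrt3\pmod2$ and $n\equiv c^2t^2\pmod\eta$. The two values of $n$ differ by $2$ modulo $4$, so they lie in different square classes of $K_\p$. By Proposition~\ref{pr:U}, one of them equals $z^2+\eta(x^2+\ve y^2)$. Then $\pm z=\eta u+ct$ for some $u\in\co$, and $\alpha=x^2+\ve y^2+Q(uf+tg)$.

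If $(m,c)=(\bar\eta,0)$, then $L$ contains $\qf1\perp U^\ve$. Proposition~\ref{pr:U} applies to $(\alpha-1)/\ve$ or to $(\alpha-3)/\ve$, since both are divisible by $2$ and they differ modulo $\sqrt3$.

The case $(m,c)=(\bar\eta,2)$ becomes $(2,\varpi)$ when $g$ is replaced by $f-g$. In the cases $(2,0)$ and $(2,\varpi)$, the lattice $L$ contains $\qf{1,\ve,2,\gamma}$ with $\gamma=Q(f)=\eta$ and $\gamma=Q(\varpi f-\ve g)=2\ve$, respectively. As $\gamma\not\equiv0,2\pmod4$, Theorem~\ref{th:KR3}(5) applies to $\alpha$ or to $\alpha-\gamma$.
\end{proof}

Proposition~\ref{pr:five} needs three more facts. The first is an analogue of a lemma of Jones \cite{Jo}.

\begin{lemma}\label{le:aux}
Put $d=5-\sqrt3$, an element of norm $22$.
\begin{enumerate}
\item If $x,z\in\sqrt3\co$ are not both zero, then $x^2+\ve z^2=X^2+\ve Z^2$ for some $X,Z\in\co$ with $\sqrt3\nmid Z$ and $Z\equiv z\pmod\p$.
\item Every totally positive $n\in\sqrt3\co$ with $n\equiv1\pmod2$ is a sum of three squares.
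\item Every totally positive $\beta\in\co\cap\ve d(\co_\p^\times)^2$ is represented by $\qf{1,\ve,\varpi^2d}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element $\bigl(-1+(\sqrt3-1)\sqrt{-\ve}\bigr)/\sqrt3$ has relative norm $1$ and is not an algebraic integer. Multiply $x+z\sqrt{-\ve}$ by it as long as the current element is divisible by $\sqrt3$. The process stops, at an element $X+Z\sqrt{-\ve}\in\co[\sqrt{-\ve}]$ not divisible by $\sqrt3$. Since $X^2\equiv Z^2\pmod{\sqrt3}$, we have $\sqrt3\nmid Z$. The residue of $X^2+\ve Z^2$ modulo $2$ determines the parity of $Z$.

For (2) and (3), note that $\co$ is a principal ideal domain with no element of norm $+3$ or $+11$. Spinor norms of global rotations are totally positive. So none has odd order at one prime of norm $3$ or $11$ and even order at all other primes. Note also that at a prime not dividing its level, the rotations of a hereditary lattice have spinor norms of even order.

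(2) Adjoin $(1,1,0)/\varpi$ and $(0,1,1)/\varpi$ to $I=\qf{1,1,1}$. The result is integer-valued, and at $\p$ it is $\co_\p e\perp H$ with $Q(e)\equiv1\pmod2$; we may take $H$ isotropic. Its sublattice $I_\p$ is $\co_\p e\perp\p H$. So $I$ is hereditary of level $1$ and represents $n$ locally.

The mass is $1/12$ and no rotation group has order above $24$, so the genus has at most two classes. By the remark on spinor norms, two $\sqrt3$-neighbours are never isometric. Let $v$ represent $n$ in some lattice of the genus. As $\sqrt3\mid n$, the vector $v$ also lies in a $\sqrt3$-neighbour. One of these two lattices is isometric to $I$.

(3) In $T=\qf{1,\ve,d}$, the vectors $v_0=(1,\sqrt3,0)$, $v_1=(\sqrt3,-\bar\ve,0)$, $v_2=(0,0,1)$ are orthogonal, with values $\ve d,d,d$. Let $\Lambda\subset T$ agree with $T$ at the odd primes, and let
\[
\Lambda_\p=\{xv_0+(2y+\sqrt3z)v_1+zv_2\mid x,y,z\in\co_\p\}.
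\]
Its form is $d\bigl(\ve x^2+4(y^2+\sqrt3yz+z^2)\bigr)$. At the prime $\ell=d/\varpi$ of norm $11$, the plane $\qf{1,\ve}$ is hyperbolic. So $\Lambda$ is hereditary of level $\ell$ and mass $1/2$, and it represents $\beta$ locally.

The group $O^+(\Lambda)$ acts faithfully on this hyperbolic plane modulo $\ell$. An element interchanging the two isotropic lines would have a spinor norm of odd order at $\ell$ only, which is impossible. So the group embeds in $\mathbb F_{11}^\times$. It has no element of order $5$, so its order is at most $2$. Thus the class number is $1$ and $\beta\to\Lambda$.

Since $\beta/(\ve d)$ is an odd square in $\co_\p$, the element $y^2+\sqrt3yz+z^2$ is even. This forces the last coordinate $z$ to be even.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:five}]
Let $g_1,g_2$ be the basis of $[\kappa,b,\bar\kappa]$. Let $\alpha$ be a large element of least norm not represented by $L_b$. Then $2\nmid\alpha$, since otherwise $\alpha/\varpi^2$ would be represented, by minimality or by Theorem~\ref{th:KR3}(4).

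\smallskip
\emph{Step 1: $b$ even, or $\alpha\equiv1\pmod2$.} Take $T=T_{13}$ and $w=g_2$. Then $\gamma=(13-b^2)/\kappa$ has norm at most $13$, and $\ord_\kappa\gamma\leq0$. By Proposition~\ref{pr:fourth}, we only need an admissible class modulo $4$.

If $b$ is even, then $\gamma\equiv1+\varpi\pmod2$. So $\alpha-\gamma t^2\equiv0$ or $1\pmod2$ for one parity of $t$, and we use Lemma~\ref{le:nonsquare}(b) or (c).

If $b$ is odd and $\alpha\equiv1\pmod2$, then $\alpha-\gamma t^2\equiv1\pmod2$ for all $t$. For $b=\sqrt3$ we have $\ord\gamma=2$ and use Lemma~\ref{le:nonsquare}(b). For $b=1$ we have $\ord\gamma=4$, so the classes $t\equiv0$ and $t\equiv1\pmod4$ give different square classes. One of them is admissible.

From now on $b\in\{\sqrt3,1\}$, and $\alpha\equiv\sqrt3$ or $\varpi\pmod2$.

\smallskip
\emph{Step 2: $b=\sqrt3$ and $\alpha\equiv\sqrt3\pmod2$.} We have
\begin{equation}\label{eq:J}
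Q\bigl(u(g_1-g_2)+tg_1\bigr)=\bigl(2(\bar\kappa u+2t)^2+5t^2\bigr)/\bar\kappa.
\end{equation}
For odd $t$ put $\beta=(\alpha-5t^2/\bar\kappa)/2\in\bar\kappa^{-1}\co$. Replacing $t$ by $t+\varpi$ changes $\beta$ by $\sqrt3$ modulo $2$, so we can arrange $\beta\equiv0,1\pmod2$. Replacing $t$ by $t+2\varpi$ changes $\beta$ by an element of order $3$, so we can also arrange that $-\ve\bar\kappa\beta$ is not a square modulo $4$. These conditions depend only on $t$ modulo $4$.

By Lemma~\ref{le:box}, we may also assume $\beta\succ0$ and $\bar\kappa\nmid t$. Then $\beta\equiv4t^2/\bar\kappa\pmod\co$ is represented locally at $\bar\kappa$. The conjugate of Proposition~\ref{pr:six} gives $\beta=x^2+\ve y^2+z^2/\bar\kappa$, where necessarily $z\equiv\pm2t\pmod{\bar\kappa}$. As $2x^2+2\ve y^2\to\qf{1,\ve}$, formula \eqref{eq:J} represents $\alpha$.

\smallskip
\emph{Step 3: $b=\sqrt3$ and $\alpha\equiv\varpi\pmod2$.} The vectors $f=g_1-\ve g_2$ and $\varpi dg_2+(\bar d/\varpi)f$ are orthogonal, with values $\varpi^2d$ and $10d$. So $L_{\sqrt3}$ contains $\qf{1,\ve,\varpi^2d,10d}$. It is isometric to its conjugate, and $d/\bar d\equiv\sqrt3\pmod2$. After conjugating $\alpha$ if necessary, we therefore have $\alpha/(\ve d)\equiv1\pmod2$.

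Let $t$ run through the four residues modulo $2$, and consider the units $(\alpha-10dt^2)/(\ve d)\equiv1\pmod2$. Any two of them differ by an element of order $4$, or by $2\sqrt3$ modulo $4$. So they lie in different square classes. There are only four square classes of units $\equiv1\pmod2$, so one residue of $t$ gives squares. As $4c_1\sqrt{2200}<2000$, Lemmas~\ref{le:box} and~\ref{le:aux}(3) give $\alpha\to L_{\sqrt3}$.

\smallskip
\emph{Step 4: $b=1$.} Send $g_1$ and $g_2$ to $(1,1)$ and $(-\bar\ve,1)$ in $\qf{\ve,2}$. The image consists of the pairs $(z,t)$ with $z\equiv t\pmod\eta$. So the values of $L_1$ are
\begin{equation}\label{eq:L1}
x^2+\ve y^2+\ve z^2+2t^2,\qquad z\equiv t\pmod\p,\quad z^2\equiv t^2\pmod{\sqrt3}.
\end{equation}
We use the universality of $\qf{1,\ve,\ve}$. If $x^2+\ve y^2+\ve z^2\equiv\sqrt3$ or $\varpi\pmod2$, then exactly one of $y,z$ is odd.

Suppose that $\alpha\equiv1\pmod{\sqrt3}$. Take $t=1$ and write $\alpha-2=x^2+\ve y^2+\ve z^2$ with $z$ odd. If $\sqrt3\nmid z$, this has the form \eqref{eq:L1}. Otherwise $x^2-y^2\equiv-1\pmod{\sqrt3}$ forces $\sqrt3\mid x$, and we apply Lemma~\ref{le:aux}(1).

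Suppose that $\alpha\equiv-1\pmod{\sqrt3}$. For some $t\in\{1,\ve,\bar\ve\}$ we have $3\mid\alpha-2t^2$. So $\alpha-2t^2=x^2+\ve y^2+\ve z^2$ with $x,y,z\in\sqrt3\co$ and $z$ odd. Again we apply Lemma~\ref{le:aux}(1).

Suppose that $\sqrt3\mid\alpha$ and $\alpha\equiv\sqrt3\pmod2$. For $y=1$ or $y=\ve$, the integer $m=(\alpha-\ve y^2)/\varpi^2$ is even. Write $m=X^2+\ve Y^2+\ve Z^2$ with $Z$ even; if $2\mid m$, do this by representing $m/\varpi^2$. From $m\equiv1\pmod{\sqrt3}$ we get $Y^2\equiv Z^2\pmod{\sqrt3}$. Take $x=\varpi X$, $z=\varpi Y$ and $t=\ve Z$ in \eqref{eq:L1}.

Finally, suppose that $\sqrt3\mid\alpha$ and $\alpha\equiv\varpi\pmod2$. For $x=\sqrt3$ and $x=\sqrt3\ve$, the elements $n=(\alpha-x^2)/\ve$ are $\equiv1\pmod2$ and differ by $2\sqrt3$ modulo $4$. So one of them is $\equiv\pm(1+2\sqrt3)\pmod4$. By Lemma~\ref{le:aux}(2), it equals $y^2+z^2+s^2$. Its residue modulo $4$ shows that, after reordering, $y$ is odd, $z$ is even and $2\mid s$. As $\sqrt3\mid n$, the three squares are congruent modulo $\sqrt3$. Take $t=\ve s/\varpi$ in \eqref{eq:L1}.
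\end{proof}

\section{Diagonal criteria and the maximal critical element}\label{se:last}

Two further results of \cite{KR} were conditional and now hold unconditionally. The diagonal criterion over $\qq3$ is part of Theorem~\ref{th:3}. The one over $\qq2$ is as follows.

\begin{theorem}
We have $\Cdiag_{\qq2}=\{1,\ 2+\sqrt2,\ 3,\ 3(2+\sqrt2)\}$.
\end{theorem}

\begin{proof}
In \cite[Thm.~7.2]{KR} this is deduced from the universality of $M_1$, $M_{19}$ and $M_{41}$, which holds by Theorem~\ref{th:2}.
\end{proof}

\begin{proposition}
Let $K=\qq2$ or $\qq3$, and let $N$ be the largest norm in $\Ccl_K$, that is, $63$ or $37$. A classical lattice representing all totally positive integers of norm less than $N$ represents all those of norm greater than $N$.
\end{proposition}

\begin{proof}
For $\qq3$ this is contained in Theorem~\ref{th:3}. For $\qq2$ it is proved in \cite[Prop.~8.1]{KR}, assuming the statement on the thirteen lattices $M_i$ that we established in Theorem~\ref{th:2}.
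\end{proof}

It remains open whether $\qf{1,\ve,\eta}$ misses only four classes over $\qq3$, as predicted in \cite[Conj.~6.5]{KR}. The proof of Proposition~\ref{pr:eta} shows that all exceptions are odd. The criterion sets for non-classical forms over the two fields are not treated here.

\end{document}
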